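# The diagonal poset Ramsey number is almost quadratic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R(Q_n,Q_n)$ be the least $N$ such that every red/blue colouring of the Boolean lattice $Q_N$ contains a monochromatic induced copy of $Q_n$. We prove that $R(Q_n,Q_n)=\Omega(n^2/\log^3 n)$. The best previous lower bound was $\Omega((n/\log n)^{3/2})$, and the known upper bound is $O(n^2)$. Thus $R(Q_n,Q_n)=n^{2-o(1)}$, which solves a problem of Gajdzica, Hodor and Micek. We also show that the poset Erdős–Hajnal number of the alternating chain on $t$ vertices is $(\lfloor t/2\rfloor+1-o(1))n$ for every fixed $t\ge2$.

## 1. Introduction

Let $Q_N$ be the family of all subsets of $[N]=\{1,\dots,N\}$, ordered by inclusion. A *copy* of $Q_n$ in $Q_N$ is the image of a map $\psi:Q_n\to Q_N$ such that $I\subseteq I'$ if and only if $\psi(I)\subseteq\psi(I')$. The *poset Ramsey number* $R(Q_n,Q_n)$ is the least $N$ such that every red/blue colouring of $Q_N$ contains a monochromatic copy of $Q_n$.

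### Previous results

Axenovich and Walzer [1] proved that $2n\le R(Q_n,Q_n)\le n^2+2n$. The upper bound was improved by Lu and Thompson [7], and then by Axenovich and Winter [2] to
$$R(Q_n,Q_n)\le n^2-(1-o(1))\,n\log_2 n .$$

The lower bound was raised to $2n+1$ by Cox and Stolee [4] (see also Bohman and Peng [3]), to $2.02n$ by Winter [9], and to $2.7n-O(1)$ by Ivan and Wessels [6]. The best previous lower bound is due to Gajdzica, Hodor and Micek [5], who showed that for large $n$,
$$R(Q_n,Q_n)>2^{-13}\,(n/\ln n)^{3/2}.$$
They asked for the infimum $\alpha^*\in[3/2,2]$ of all $\alpha$ such that $R(Q_n,Q_n)=O(n^\alpha)$.

Winter's bound came from a more refined problem. Let $\dot C_t$ be the chain on $t$ vertices coloured alternately red and blue, with its least vertex red. The *poset Erdős–Hajnal number* $\widetilde R(\dot C_t,Q_n)$ is the least $N$ such that every red/blue colouring of $Q_N$ contains a chain coloured as $\dot C_t$ or a monochromatic copy of $Q_n$. Winter [9, Theorem 5] proved that this number equals $2n$ for $t\in\{2,3\}$, and that for $t\ge4$ and large $n$,
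$$2.02n<\widetilde R(\dot C_t,Q_n)\le (t-1)n .$$

### New results

**Theorem 1.** *For all sufficiently large $n$,*
$$R(Q_n,Q_n)>2^{-13}\,\frac{n^2}{(\ln n)^3}.$$

Hence $R(Q_n,Q_n)=n^{2-o(1)}$ and $\alpha^*=2$. The remaining gap between the bounds is a factor $O(\log^3 n)$.

**Theorem 2.** *For every fixed $t\ge2$,*
$$\bigl(\lfloor t/2\rfloor+1\bigr)n-O_t\bigl(n^{3/4}(\ln n)^{1/4}\bigr)\ \le\ \widetilde R(\dot C_t,Q_n)\ \le\ \bigl(\lfloor t/2\rfloor+1\bigr)n .$$

Winter [9, Theorem 4] showed that if the longest alternating subchain of a coloured chain $\dot C$ has $t$ vertices, then $0\le \widetilde R(\dot C,Q_n)-\widetilde R(\dot C_t,Q_n)\le|\dot C|-t$. So Theorem 2 determines the asymptotics for every fixed chain in which both colours occur.

### Method and credit

The constructions in [5, 6, 9] exclude a copy of one colour by walking upwards in it, and a copy of the other colour by walking downwards. We do the same. In [5], the levels of $Q_N$ are divided into windows, and in each window the blue sets are given by a union of random up-sets. Each up-set consists of the transversals of a random set system, a construction inspired by Talagrand [8]. Step 1 of our Lemma 5 is a version of the deletion argument of [5]. The lower bound in Theorem 2 also follows the scheme of [5], with the windows widened from $\Theta(n/\log n)$ to $(1-o(1))n$ levels.

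Theorem 1 uses two new ideas. First, our colouring need not be monotone within a window. We construct a monotone integer-valued function with few values, and colour a set according to whether this function is easy to raise or easy to lower there.

Second, we build the function from a hierarchy of random tests, in which higher tests are formed by merging pairs of lower ones. If a set passes two substantially different tests of the highest rank it attains, then a few additions make it pass a test of higher rank. Otherwise those tests overlap heavily, and a few deletions make it fail more than half of them.

### Conventions

An *up-set* is a possibly empty subfamily of $Q_N$ closed under taking supersets. A function $g$ on $Q_N$ is *monotone* if $A\subseteq B$ implies $g(A)\le g(B)$. A *$p$-random set* contains each element of $[N]$ independently with probability $p$.

We use the following union bound. If finitely many independent events have probabilities summing to at most $\mu$, then for every positive integer $r$,
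$$\mathbb P(\text{at least $r$ of them occur})\le \mu^r/r!. \tag{1}$$

## 2. Colourings from monotone functions

The first lemma is due to Axenovich and Walzer [1]. We include its short proof.

**Lemma 3.** *Every copy of $Q_n$ in $Q_N$ is the image of an inclusion-preserving map $\phi:2^Y\to Q_N$, where $Y\subseteq[N]$, $|Y|=n$, and $\phi(S)\cap Y=S$ for all $S\subseteq Y$. In particular, for all $S,K\subseteq Y$,*
$$\phi(S\cup K)\supseteq\phi(S)\cup K,\qquad \phi(S\setminus K)\subseteq\phi(S)\setminus K. \tag{2}$$

*Proof.* Let $\psi$ define the copy. For each $i\in[n]$, choose $y_i\in\psi(\{i\})\setminus\psi([n]\setminus\{i\})$. Then $y_i\in\psi(I)$ if and only if $i\in I$, so the $y_i$ are distinct. Put $Y=\{y_1,\dots,y_n\}$ and $\phi(\{y_i:i\in I\})=\psi(I)$. ∎

Let $g:Q_N\to\mathbb Z$ be monotone, let $m$ be a positive integer, and let $k>0$. We call a set $A\in Q_N$

- *$(m,k)$-raisable* for $g$ if every $m$-element set $X\subseteq[N]\setminus A$ contains a set $K$ with $|K|\le k$ and $g(A\cup K)>g(A)$;
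- *$(m,k)$-lowerable* for $g$ if every $m$-element set $X\subseteq A$ contains a set $K$ with $|K|\le k$ and $g(A\setminus K)<g(A)$.

Either condition may hold vacuously.

**Lemma 4.** *Let $g:Q_N\to\{0,1,\dots,s\}$ be monotone, and suppose that every set is $(m,k)$-raisable or $(m,k)$-lowerable for $g$. If $n\ge m+sk$, then $R(Q_n,Q_n)>N$.*

*Proof.* Colour the raisable sets red and all other sets blue. Every blue set is lowerable.

Suppose there is a red copy of $Q_n$, and take $Y,\phi$ from Lemma 3. We construct sets $S_0,\dots,S_{s+1}\subseteq Y$ with $|S_i|\le ik$ and $g(\phi(S_i))\ge i$, starting from $S_0=\varnothing$.

Given $S_i$ with $i\le s$, we have $|Y\setminus S_i|\ge n-sk\ge m$. The set $Y\setminus S_i$ is disjoint from the raisable set $\phi(S_i)$. Hence some $K\subseteq Y\setminus S_i$ with $|K|\le k$ satisfies $g(\phi(S_i)\cup K)\ge i+1$. By (2) and monotonicity, we may take $S_{i+1}=S_i\cup K$. In the end $g(\phi(S_{s+1}))\ge s+1$, a contradiction.

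For a blue copy, start from $S_0=Y$. Lowerability and the second inclusion in (2) give, in the same way, sets $S_i$ with $|Y\setminus S_i|\le ik$ and $g(\phi(S_i))\le s-i$ for $0\le i\le s+1$. This is again a contradiction. ∎

## 3. Random up-sets that are rare, easy to enter and easy to leave

Fix integers $N\ge32$, $L\ge1$, $d\ge1$ and $\ell\ge0$ with $\ell+L\le N$. Put $m=L+d$, and define the *window*
$$\mathcal W=\{A\in Q_N:\ \ell\le|A|\le\ell+L\}.$$
A pair $(A,X)$ with $A\in\mathcal W$ and $|X|=m$ is an *up-pair* if $X\subseteq[N]\setminus A$, and a *down-pair* if $X\subseteq A$. There are at most $3^N$ pairs of each kind. An up-set $U$ is

- *$k$-reachable from the up-pair $(A,X)$* if $A\cup K\in U$ for some $K\subseteq X$ with $|K|\le k$;
- *$k$-escapable* if for every down-pair $(A,X)$ there is $K\subseteq X$ with $|K|\le k$ and $A\setminus K\notin U$.

The empty up-set is $k$-escapable for every $k\ge0$.

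**Lemma 5.** *Let $a>0$ and suppose that $d>a+2\ln N$. Put*
$$k_-=\frac{4m}{d}\ln N,\qquad k_+=\frac{2m}{d}\,(a+2\ln N).$$
*There are a positive integer $M$ and independent random up-sets $Z_1,\dots,Z_M$ with the following properties.*

**(a)** *In every outcome, every $Z_i$ is $k_-$-escapable.*

**(b)** *For every $A\in\mathcal W$, we have $\sum_{i=1}^M\mathbb P(A\in Z_i)\le e^{-a}$.*

**(c)** *For every up-pair $(A,X)$, the probability that no $Z_i$ is $k_+$-reachable from $(A,X)$ is at most $e^{-N^2/4}$.*

*Proof.* **Step 1.** We construct a random up-set $V$ that is always $k_-$-escapable and satisfies
$$\mathbb P(A\in V)\ge\tfrac12\qquad\text{for every }A\in\mathcal W. \tag{3}$$

Let $\alpha=(2\ln N)/d\in(0,1)$ and $D=\lfloor(1-\alpha)^{-\ell}/4\rfloor$. Take independent $\alpha$-random sets $E_1,\dots,E_D$. Let $V_0$ be the up-set of all sets that meet every $E_i$; if $D=0$, then $V_0=Q_N$. For $A\in\mathcal W$,
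$$\mathbb P(A\notin V_0)\le D(1-\alpha)^{\ell}\le\tfrac14 .$$

Consider a down-pair $(A,X)$, if there is one. Then $0\le|A\setminus X|\le\ell-d$. In particular $\ell\ge d$, so $(1-\alpha)^{-\ell}\ge e^{\alpha d}=N^2$, and therefore $D\ge(1-\alpha)^{-\ell}/8$.

Call $E_i$ *useful* for $(A,X)$ if
$$E_i\cap(A\setminus X)=\varnothing\qquad\text{and}\qquad |E_i\cap X|\le2\alpha m=k_- .$$
These two events are independent, and the second has probability at least $1/2$ by Markov's inequality. Thus $E_i$ is useful with probability at least $\frac12(1-\alpha)^{\ell-d}$. The probability that no $E_i$ is useful is at most
$$\exp\Bigl(-\tfrac12D(1-\alpha)^{\ell-d}\Bigr)\le\exp\Bigl(-\tfrac1{16}(1-\alpha)^{-d}\Bigr)\le e^{-N^2/16}.$$

If $E_i$ is useful and $K=E_i\cap X$, then $A\setminus K$ misses $E_i$, so $A\setminus K\notin V_0$. Hence $V_0$ fails to be $k_-$-escapable with probability at most $3^Ne^{-N^2/16}\le1/4$. Let $V=V_0$ if $V_0$ is $k_-$-escapable, and let $V$ be the empty up-set otherwise. Then (3) holds.

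**Step 2.** Put
$$\beta=\frac{a+2\ln N}{d}\in(0,1),\qquad q=(1-\beta)^{N-\ell-L},\qquad M=\lceil1/q\rceil,\qquad \rho=\frac{e^{-a}}{Mq}\le1 .$$
Independently choose $V$ as in Step 1, a $\beta$-random set $H$, and a coin showing heads with probability $\rho$. If the coin shows heads, let
$$Z=\{B\in V:\ H\subseteq B\}.$$
Otherwise let $Z$ be the empty up-set. Let $Z_1,\dots,Z_M$ be independent copies of $Z$.

The family $Z$ is an up-set contained in $V$, which gives (a). For $A\in\mathcal W$,
$$\mathbb P(A\in Z)\le\rho(1-\beta)^{N-|A|}\le\rho q=e^{-a}/M,$$
which gives (b).

For (c), fix an up-pair $(A,X)$ and consider the four independent events
$$\text{heads},\qquad A\in V,\qquad H\subseteq A\cup X,\qquad |H\cap X|\le2\beta m=k_+ .$$
If all four occur, then $K=H\cap X$ shows that $Z$ is $k_+$-reachable from $(A,X)$. The second and fourth events each have probability at least $1/2$. The third has probability
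$$(1-\beta)^{N-|A|-m}\ge(1-\beta)^{N-\ell-m}=q(1-\beta)^{-d}\ge qe^{\beta d}=qe^aN^2 .$$
So all four occur with probability at least $\rho qe^aN^2/4=N^2/(4M)$. Independence of the $M$ copies gives (c). ∎

## 4. Proof of Theorem 1

The main step is to construct, for a single window, a suitable monotone function with only $O(\log^2N)$ values.

**Proposition 6.** *Let $N\ge32$, $L>4\ln N$ and $\ell\ge0$ be integers with $\ell+L\le N$. There is a monotone function $g:Q_N\to\mathbb Z$ with $0\le g\le6(\ln N)^2$ such that every set $A$ with $\ell\le|A|\le\ell+L$ is $(2L,16\ln N)$-raisable or $(2L,16\ln N)$-lowerable for $g$.*

*Proof.* We use Section 3 with $d=L$ and $a=2\ln N$. Then $m=2L$, $e^{-a}=N^{-2}$, and $k_-\le k_+=k$, where $k=16\ln N$.

Define $b_0=1$ and $b_{j+1}=\lceil3b_j/2\rceil$. Let $J$ be the largest index with $b_J\le N$. Since $b_j\ge(3/2)^j$, we have $J+1\le3\ln N$.

**Step 1: the hierarchy of tests.** We construct finite sets $\mathcal T_0,\dots,\mathcal T_J$. The elements of $\mathcal T_j$ are called *tests of rank $j$*. Each test $u$ has an associated up-set $U(u)\subseteq Q_N$ and a *support* $\sigma(u)\subseteq\mathcal T_0$. Distinct tests may have the same up-set or the same support. For every $A\in Q_N$, let
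$$\mathcal T_j(A)=\{u\in\mathcal T_j:\ A\in U(u)\}$$
be the set of tests of rank $j$ that $A$ *passes*. Note that $A\subseteq B$ implies $\mathcal T_j(A)\subseteq\mathcal T_j(B)$. Two tests $u,v\in\mathcal T_j$ form a *distant pair* if
$$|\sigma(u)\cap\sigma(v)|\le b_j/2 .$$

We require the following for $0\le j\le J$.

- **(T1)** For every $z\in\mathcal T_0$, the up-set $U(z)$ is $k$-escapable.
- **(T2)** For every $u\in\mathcal T_j$, we have $|\sigma(u)|=b_j$, and $U(u)\subseteq U(z)$ for all $z\in\sigma(u)$.
- **(T3)** For every $A\in\mathcal W$, we have $|\mathcal T_j(A)|\le N$.
- **(T4)** Let $(A,X)$ be an up-pair. If $j=0$, or if $j\ge1$ and $\mathcal T_{j-1}(A)$ contains a distant pair, then there is $K\subseteq X$ with $|K|\le k$ and $\mathcal T_j(A\cup K)\ne\varnothing$.

*Rank zero.* Take $Z_1,\dots,Z_M$ from Lemma 5. Put $\mathcal T_0=[M]$, $U(i)=Z_i$ and $\sigma(i)=\{i\}$. Properties (T1) and (T2) always hold. By Lemma 5(b) and (1), property (T3) fails for a given $A$ with probability at most $1/N!$. By Lemma 5(c), property (T4) fails for a given up-pair with probability at most $e^{-N^2/4}$. Since
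$$\frac{2^N}{N!}+3^Ne^{-N^2/4}<1, \tag{4}$$
we can fix an outcome satisfying all four properties.

*From rank $j$ to rank $j+1$.* Suppose that $j<J$ and that the tests of ranks at most $j$ have been fixed. For each unordered distant pair $\{u,v\}\subseteq\mathcal T_j$, take an independent copy $Z^{uv}_1,\dots,Z^{uv}_M$ of the list in Lemma 5. For each such pair and each $i\in[M]$, create one test of rank $j+1$ with up-set
$$U(u)\cap U(v)\cap Z_i^{uv}.$$
As its support, choose any $b_{j+1}$-element subset of $\sigma(u)\cup\sigma(v)$. This is possible because $|\sigma(u)\cup\sigma(v)|$ is an integer that is at least $3b_j/2$. Property (T2) for the new tests follows from (T2) for $u$ and $v$.

Fix $A\in\mathcal W$. A new test passed by $A$ must come from a pair inside $\mathcal T_j(A)$. By (T3) for rank $j$, there are at most $N^2$ such pairs. Hence $|\mathcal T_{j+1}(A)|$ counts the occurrences among independent events $A\in Z_i^{uv}$ whose probabilities sum to at most $N^2e^{-a}=1$. By (1), it exceeds $N$ with probability at most $1/N!$.

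Next fix an up-pair $(A,X)$ such that $\mathcal T_j(A)$ contains a distant pair, and fix one such pair $\{u,v\}$. Except with probability at most $e^{-N^2/4}$, there are $i\in[M]$ and $K\subseteq X$ with $|K|\le k$ and $A\cup K\in Z_i^{uv}$. The set $A\cup K$ also lies in the up-sets $U(u)$ and $U(v)$, so it passes a test of rank $j+1$.

By (4), some outcome satisfies (T3) and (T4) for rank $j+1$. Fix such an outcome. This completes the construction.

**Step 2: the function.** Let $\lambda(x)$ be the number of binary digits of a nonnegative integer $x$, with $\lambda(0)=0$. This function is nondecreasing, and $\lambda(\lfloor x/2\rfloor)=\lambda(x)-1$ for $x\ge1$. For all $A\in Q_N$, define
$$g(A)=\sum_{j=0}^{J}\lambda\bigl(\min\{|\mathcal T_j(A)|,N\}\bigr).$$
Every summand is monotone on all of $Q_N$, and
$$0\le g\le(J+1)(\log_2N+1)\le3\ln N\cdot2\ln N=6(\ln N)^2 .$$
Since the summands are monotone, to show that adding elements raises $g$ it suffices to show that it raises one summand. The same applies to lowering $g$ by deleting elements.

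**Step 3: every set in the window is raisable or lowerable.** Fix $A\in\mathcal W$. If $A$ passes no test, then by (T4) for rank zero, every up-pair $(A,X)$ admits $K\subseteq X$ with $|K|\le k$ that raises the summand of rank zero. So $A$ is raisable.

Otherwise, let $j$ be the largest index with $\mathcal T_j(A)\neq\varnothing$. There are two cases.

*Case 1: $\mathcal T_j(A)$ contains a distant pair $\{u,v\}$.* By (T2), we have $\sigma(u)\cup\sigma(v)\subseteq\mathcal T_0(A)$. Therefore (T3) gives
$$b_{j+1}\le|\sigma(u)\cup\sigma(v)|\le N,$$
so $j+1\le J$. By the choice of $j$, the summand of rank $j+1$ is zero at $A$. By (T4), every up-pair $(A,X)$ admits $K\subseteq X$ with $|K|\le k$ such that this summand is positive at $A\cup K$. So $A$ is raisable.

*Case 2: $\mathcal T_j(A)$ contains no distant pair.* Put $r=|\mathcal T_j(A)|$, so that $1\le r\le N$ by (T3). Fix $u\in\mathcal T_j(A)$. Every $v\in\mathcal T_j(A)$, including $v=u$, satisfies $|\sigma(u)\cap\sigma(v)|>b_j/2$. Hence
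$$\sum_{z\in\sigma(u)}\bigl|\{v\in\mathcal T_j(A):z\in\sigma(v)\}\bigr|=\sum_{v\in\mathcal T_j(A)}|\sigma(u)\cap\sigma(v)|>\frac{rb_j}{2}.$$
Since $|\sigma(u)|=b_j$, some $z\in\mathcal T_0$ lies in the supports of more than $r/2$ tests of $\mathcal T_j(A)$.

Let $(A,X)$ be a down-pair. By (T1), there is $K\subseteq X$ with $|K|\le k$ and $A\setminus K\notin U(z)$. By (T2), the set $A\setminus K$ fails every test whose support contains $z$. As $\mathcal T_j(A\setminus K)\subseteq\mathcal T_j(A)$, it follows that
$$|\mathcal T_j(A\setminus K)|\le\lfloor r/2\rfloor .$$
The summand of rank $j$ thus drops from $\lambda(r)$ to at most $\lambda(r)-1$. So $A$ is lowerable. ∎

**Proof of Theorem 1.** Let $n$ be large, and put
$$L=\lfloor n/4\rfloor,\qquad w=\Bigl\lfloor\frac{n}{1536(\ln n)^3}\Bigr\rfloor,\qquad N=wL .$$
Then $32\le N\le n^2$ and $L>4\ln N$. For $0\le i<w$, let $g_i$ be the function given by Proposition 6 with $\ell=iL$, and put
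$$g=g_0+\dots+g_{w-1}.$$

The $w$ windows cover $Q_N$, and each $g_i$ is monotone on all of $Q_N$. Hence every set is $(2L,k)$-raisable or $(2L,k)$-lowerable for $g$, where $k=16\ln N$. The maximum value $s$ of $g$ is at most $6w(\ln N)^2$, so
$$2L+sk\le\frac n2+96w(\ln N)^3\le\frac n2+768w(\ln n)^3\le n .$$
Lemma 4 now gives
$$R(Q_n,Q_n)>N=(1-o(1))\frac{n^2}{6144(\ln n)^3}.$$
Since $6144<2^{13}$, the theorem follows. ∎

## 5. Proof of Theorem 2

Put $h=\lfloor t/2\rfloor$.

### The upper bound

We use the following result of Axenovich and Walzer [1], also stated in [9, Section 2.2]: *for positive integers $n$ and $r$, every red/blue colouring of $Q_{n+r}$ contains a blue copy of $Q_n$ or a red chain of $r+1$ sets.*

Consider a colouring of $Q_{(h+1)n}$ with no monochromatic copy of $Q_n$. By this result there is a red chain $A_0\subsetneq A_1\subsetneq\dots\subsetneq A_{hn}$. For $1\le i\le h$, the sets between $A_{(i-1)n}$ and $A_{in}$ form a Boolean lattice of dimension at least $n$. This lattice is not entirely red, so it contains a blue set $B_i$. Then
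$$A_0\subsetneq B_1\subsetneq A_n\subsetneq B_2\subsetneq\dots\subsetneq B_h\subsetneq A_{hn}$$
is an alternating chain that starts with red and has $2h+1\ge t$ vertices. Thus $\widetilde R(\dot C_t,Q_n)\le(h+1)n$.

### The lower bound

For $t\in\{2,3\}$ the value is $2n$ by [9], so assume $t\ge4$. Let $n$ be large in terms of $t$, and put
$$w=h-1,\qquad a=\sqrt{n\ln n},\qquad d=\bigl\lceil4t\sqrt{na}\,\bigr\rceil,\qquad \kappa=\frac{16tna}{d},$$
$$L=n-2d,\qquad m=L+d=n-d,\qquad N=(w+2)L .$$
Then $w\kappa\le d$, $N\le tn$, $d>a+2\ln N$, and
$$N=(h+1)n-O_t\bigl(n^{3/4}(\ln n)^{1/4}\bigr).$$
It suffices to colour $Q_N$ with no $\dot C_t$ and no monochromatic copy of $Q_n$.

**One up-set for each window.** For $1\le i\le w$, apply Lemma 5 to the window
$$\mathcal W_i=\{A:\ iL\le|A|\le(i+1)L\}.$$
Let $r=\lceil N/a\rceil$. We have $2^Ne^{-ar}+3^Ne^{-N^2/4}<1$. By (1) and Lemma 5(b),(c), we can therefore fix an outcome $Z_1,\dots,Z_M$ such that

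- every $A\in\mathcal W_i$ lies in $Z_j$ for fewer than $r$ indices $j$;
- from every up-pair of $\mathcal W_i$, some $Z_j$ is $k_+$-reachable.

Let $F_i=\bigcup_jZ_j$. This up-set is $k_+$-reachable from every up-pair of $\mathcal W_i$. It is also $rk_-$-escapable: given a down-pair $(A,X)$, delete the union of the sets $K$ supplied by Lemma 5(a) for those $Z_j$ that contain $A$. For large $n$,
$$k_+\le\frac{4na}{d}\le\kappa,\qquad rk_-\le\frac{2tn}{a}\cdot\frac{8n\ln n}{d}=\kappa .$$
So, with respect to $\mathcal W_i$, the up-set $F_i$ is $\kappa$-escapable and is $\kappa$-reachable from every up-pair.

**The colouring.** Colour $A\in Q_N$ as follows.

- If $|A|<L$, then $A$ is blue.
- If $iL\le|A|<(i+1)L$ with $1\le i\le w$, then $A$ is blue if $A\in F_i$ and red otherwise.
- If $|A|\ge(w+1)L$, then $A$ is red.

Every increasing chain splits into $2w+2$ consecutive, possibly empty, monochromatic blocks, coloured blue, red, …, blue, red. An alternating chain that starts with red therefore has at most $2w+1=2h-1<t$ vertices. So there is no $\dot C_t$.

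**There is no red copy of $Q_n$.** Suppose there is one, and take $Y,\phi$ from Lemma 3. We construct $S_1,\dots,S_{w+1}\subseteq Y$ with
$$|S_i|\le(i-1)\kappa\qquad\text{and}\qquad|\phi(S_i)|\ge iL .$$
Since $\phi(\varnothing)$ is red, we may take $S_1=\varnothing$.

Suppose $S_i$ is given, with $i\le w$. If $|\phi(S_i)|\ge(i+1)L$, put $S_{i+1}=S_i$. Otherwise $\phi(S_i)\in\mathcal W_i$. Since $|Y\setminus S_i|\ge n-d=m$, there is $K\subseteq Y\setminus S_i$ with $|K|\le\kappa$ and $\phi(S_i)\cup K\in F_i$. Put $S_{i+1}=S_i\cup K$. By (2), the red set $\phi(S_{i+1})$ lies in $F_i$ and has size at least $iL$. Its size must therefore be at least $(i+1)L$.

Finally, $\phi(S_{w+1})$ and $Y\setminus S_{w+1}$ are disjoint subsets of $[N]$ whose sizes sum to at least $(w+1)L+m>N$. This is a contradiction.

**There is no blue copy of $Q_n$.** Suppose there is one, with $Y,\phi$ as before. We construct $S_{w+1},S_w,\dots,S_1\subseteq Y$ with
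$$|Y\setminus S_i|\le(w+1-i)\kappa\qquad\text{and}\qquad|\phi(S_i)|<iL .$$
Since $\phi(Y)$ is blue, we may take $S_{w+1}=Y$.

Suppose $S_{i+1}$ is given, with $i\ge1$. If $|\phi(S_{i+1})|<iL$, put $S_i=S_{i+1}$. Otherwise $\phi(S_{i+1})\in\mathcal W_i$. Since $S_{i+1}\subseteq\phi(S_{i+1})$ and $|S_{i+1}|\ge m$, there is $K\subseteq S_{i+1}$ with $|K|\le\kappa$ and $\phi(S_{i+1})\setminus K\notin F_i$. Put $S_i=S_{i+1}\setminus K$. By (2), the blue set $\phi(S_i)$ lies outside $F_i$ and has size less than $(i+1)L$. Its size must therefore be less than $iL$.

Finally, $L>|\phi(S_1)|\ge|S_1|\ge m>L$, a contradiction.

Hence $\widetilde R(\dot C_t,Q_n)>N$, which completes the proof of Theorem 2. ∎
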